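\documentclass[11pt,oneside,reqno]{amsart}
\usepackage[vmargin=3.3cm,a4paper]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathtools,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\alph*)}

\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\anc}{anc}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}
\newcommand{\D}{\mathrm{d}}
\newcommand{\one}{\boldsymbol 1}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Gn}{\mathcal G_n}
\newcommand{\Td}{\mathbb T_d}
\newcommand{\rot}{\mathrm o}
\newcommand{\Cmax}{\mathcal C_{\mathrm{max}}}
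\newcommand{\Csec}{\mathcal C_{\mathrm{sec}}}

\begin{document}

\title[A short proof of the giant component for the GFF on expanders]
{A short proof of the giant component theorem for level sets of the Gaussian
free field on regular expanders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Černý proved that, on locally tree-like $d$-regular expanders, every
  supercritical level set of the zero-average Gaussian free field has a unique
  giant component, whose density is the percolation probability of the free
  field on the $d$-regular tree. We give a short and self-contained proof of
  this theorem. It uses neither sprinkling, nor a decomposition of the field,
  nor mesoscopic components. Instead, it combines a Cameron--Martin shift with
  a deterministic fact: as the level decreases, components with at least $k$
  vertices merge at most $N/k$ times in a graph with $N$ vertices. The proof
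  applies to all regular expanders that converge locally to the tree, at any
  speed.
\end{abstract}

\keywords{Gaussian free field; level-set percolation; giant component;
expander graphs; two-arm estimate}

\maketitle

\section{Introduction}
\label{sec:intro}

The level sets of the Gaussian free field are among the basic examples of
percolation with slowly decaying correlations. On $\mathbb Z^d$ their study
began in the 1980s, see for example \cite{BLM87}. The phase transition was shown
to be non-trivial for all $d\ge3$ in \cite{RS13}, and to be sharp in
\cite{DGRS23}. On the $d$-regular tree, the critical level $h_\star$ was
characterised in \cite{Szn16}.

On finite graphs one works with the zero-average Gaussian free field, which was
studied on tori in \cite{Aba19} and on locally tree-like regular expanders in
\cite{AC20b}. For these expanders, Abächerli and Černý showed that the
components of the level set have at most logarithmic size when $h>h_\star$,
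whereas for $h<h_\star$ a positive fraction of the vertices lies in components
of at least polynomial size. Černý \cite{Cer23} then proved that for
$h<h_\star$ there is a unique giant component, and identified its density. The
purpose of this paper is to give a simpler proof of his theorem.

The setting is that of \cite{AC20b,Cer23}. Let $d\ge3$, and let
$(\Gn)_{n\ge1}$ be graphs with vertex sets $\mathcal V_n$ of cardinalities
$N_n\to\infty$.

\begin{assumption}
  \label{ass}
  There are $\alpha\in(0,1)$ and $\beta>0$ such that the following holds for
  every $n$.
  \begin{enumerate}
    \item $\Gn$ is simple, connected and $d$-regular.
    \item No ball of radius $\lfloor\alpha\log_{d-1}N_n\rfloor$ in $\Gn$
      contains more than one cycle.
    \item The simple random walk on $\Gn$ has spectral gap at least $\beta$.
  \end{enumerate}
\end{assumption}

Let $\Psi_{\Gn}$ be the zero-average Gaussian free field on $\Gn$, and let
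$\varphi$ be the Gaussian free field on the $d$-regular tree $\Td$ with root
$\rot$. Their covariances are recalled in \eqref{eqn:green}. For a function $f$
on the vertices of a graph we write $E^{\ge h}(f)=\{x:f(x)\ge h\}$. We denote by
$\Cmax^{\Gn,h}$ and $\Csec^{\Gn,h}$ the largest and the second largest component
of $E^{\ge h}(\Psi_{\Gn})$, and by $\mathcal C_\rot^h$ the component of the root
in $E^{\ge h}(\varphi)$. A component that does not exist is taken to be empty.
Finally, set
\begin{equation}
  \eta(h)\coloneqq P\big(\abs{\mathcal C_\rot^h}=\infty\big),
  \qquad h_\star\coloneqq\inf\{h\in\mathbb R:\eta(h)=0\}.
\end{equation}

\begin{theorem}[Černý \cite{Cer23}]
  \label{thm:main}
  Under Assumption~\ref{ass}, for all $h<h_\star$ and $\delta>0$,
  \begin{equation}
    \label{eqn:main}
    \lim_{n\to\infty}P\bigg(
      \abs[\bigg]{\frac{\abs{\Cmax^{\Gn,h}}}{N_n}-\eta(h)}<\delta
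      \ \text{ and }\ \abs{\Csec^{\Gn,h}}\le\delta N_n\bigg)=1.
  \end{equation}
\end{theorem}

Our proof also allows a weaker form of Assumption~\ref{ass}(b), see
Remark~\ref{rem:assumptions}. In particular, it covers all $d$-regular expanders
whose girth tends to infinity.

To our knowledge, the proof in \cite{Cer23} is the only earlier one in this
generality. For the uniformly random regular graph, Conchon-Kerjan \cite{Con23}
obtained finer results under the annealed law, by revealing the graph and the
field together. More recently, Goswami and Pal \cite{GP26a,GP26b} treated general
bounded-degree expanders for a different model, the level sets on the metric
graph, whose critical level is $0$. They proved that the giant exists and is
unique, and that the other components are at most logarithmic.

The proof in \cite{Cer23} is based on sprinkling. An essentially independent
noise is split off from the field and used to join mesoscopic components. What
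remains after the splitting is no longer a free field, and most of the work goes
into showing that it still has many mesoscopic components at every
$h<h_\star$. This requires the spectral analysis of a perturbed multi-type
branching process and a quantitative coupling with the tree on balls of
logarithmic radius.

We avoid these steps by arguing as follows. Fix an integer $k$, independent of
$n$, and call a component \emph{large} if it has at least $k$ vertices. Lying in
a large component is a local property, so about $\eta(h)N_n$ vertices have it
when $k$ is big (Section~\ref{sec:tree}). If the largest component misses a
positive fraction of these vertices, then by expansion half of all balls of some
fixed radius meet two distinct large components
(Section~\ref{sec:expansion}). The main point is that this is unlikely at most
levels (Section~\ref{sec:twoarm}). Indeed, raising the field on such a ball
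creates a vertex at which two large components merge, and it changes the law of
the field only by a density that is bounded in $L^2$. But there are at most
$N_n/k$ merging vertices, over all levels together. Monotonicity and the
right-continuity of $\eta$ then take us from most levels to the given one.

The closest antecedent is the uniqueness proof of Alon, Benjamini and Stacey for
Bernoulli percolation on expanders \cite[Section~2]{ABS04}. The idea of playing
expansion against the rarity of mergers comes from there, and our
Lemmas~\ref{lem:count} and~\ref{lem:expansion} adapt parts of their argument.
They work at a fixed parameter, with a pivotality bound for product measures and
with components of linear or polynomial size, and they prove existence of the
giant separately by sprinkling. What we add is the integration over the level
together with Lemma~\ref{lem:lift}. This removes the need for independence and
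works for bounded $k$, so that it gives existence, density and uniqueness at
once. Two-arm estimates go back to \cite{AKN87}. The comparison of the giant with
the union of the components of size at least $k$ is standard, see
\cite{KLS20,ABS23,Hof21}, and so is the Gaussian shift bound of
Lemma~\ref{lem:shift}. The continuity of $\eta$ below $h_\star$ is due to
\cite{AC20a}; we include a direct proof of the half that we need.

\section{Preliminaries}
\label{sec:prelim}

We usually drop the index $n$ and write $V$, $N$, $\Psi$, $\Cmax^h$ and
$\Csec^h$. Subsets of $V$ are identified with the subgraphs they induce. The ball
$B(x,r)=\{y:\dist(x,y)\le r\}$ is connected and has at most $d^{r+1}$ vertices.
The scalar product and the norm on $\mathbb R^V$ are the Euclidean ones, and
$H\subset\mathbb R^V$ is the space of functions with sum zero.

Let $Q$ and $Q_{\Td}$ be the transition matrices of the lazy simple random walks
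on $\Gn$ and $\Td$, with holding probability $1/2$. The fields $\Psi$ and
$\varphi$ are centred Gaussian, with respective covariances
\begin{equation}
  \label{eqn:green}
  G(x,y)=\frac12\sum_{j\ge0}\Big(Q^j(x,y)-\frac1N\Big),
  \qquad
  g(x,y)=\frac12\sum_{j\ge0}Q_{\Td}^j(x,y).
\end{equation}
The factor $1/2$ compensates for the laziness. The matrix $Q$ is symmetric, and
by Assumption~\ref{ass}(c) its eigenvalues on $H$ lie in $[0,1-\beta/2]$. Hence
\begin{equation}
  \label{eqn:gap}
  \norm{Q^jf}\le e^{-\beta j/2}\norm f\ \text{ for }f\in H,
  \qquad
  \abs[\Big]{Q^j(x,y)-\frac1N}\le\Big(1-\frac\beta2\Big)^j,
\end{equation}
and in particular $\Var\Psi(x)\le1/\beta$.

The matrix $G$ vanishes on constants and equals $\frac12(\Id-Q)^{-1}$ on $H$.
Thus $\Psi$ takes values in $H$, where it has a density proportional to
$\exp(-\langle\psi,(\Id-Q)\psi\rangle)$. It follows that $\Psi$ is a.s.\
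injective as a function on $V$. The density also gives the following
Cameron--Martin bound.

\begin{lemma}
  \label{lem:shift}
  Let $A\subset\mathbb R^V$ be a Borel set which is invariant under adding
  constant functions. Then for every $f\in\mathbb R^V$,
  \begin{equation}
    P(\Psi+f\in A)\le e^{\norm f^2}P(\Psi\in A)^{1/2}.
  \end{equation}
\end{lemma}

\begin{proof}
  Subtracting from $f$ its average does not change the left-hand side and does
  not increase $\norm f$, so we may assume that $f\in H$. Set
  $a=\langle f,(\Id-Q)f\rangle\le\norm f^2$ and
  $X=2\langle\Psi,(\Id-Q)f\rangle$. Then $X$ is centred Gaussian with variance
  $2a$. By the form of the density and the Cauchy--Schwarz inequality,
  \begin{equation*}
    P(\Psi+f\in A)=E\big[e^{X-a}\one_{\{\Psi\in A\}}\big]
    \le E\big[e^{2X-2a}\big]^{1/2}P(\Psi\in A)^{1/2}
    =e^{a}P(\Psi\in A)^{1/2}.\qedhere
  \end{equation*}
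\end{proof}

For an integer $k\ge1$, a component is called \emph{large} if it has at least
$k$ vertices. The two random sets that we compare are
\begin{align*}
  \mathcal L_k^h&\coloneqq\{x\in V: x\text{ lies in a large component of }
    E^{\ge h}(\Psi)\},\\
  \mathcal T_{k,R}^h&\coloneqq\{x\in V: B(x,R)\text{ meets two distinct large
    components of }E^{\ge h}(\Psi)\}.
\end{align*}

\section{A two-arm estimate averaged over the level}
\label{sec:twoarm}

This section contains the main step of the proof.

\begin{proposition}
  \label{pro:twoarm}
  For all $R\ge1$ and $h<h'$,
  \begin{equation}
    \lim_{k\to\infty}\ \sup_{n}\ \frac1{N_n}\int_h^{h'}
    E\big[\abs{\mathcal T_{k,R}^u}\big]\,\D u=0.
  \end{equation}
\end{proposition}

We say that $v\in V$ is a \emph{junction} of $f\in\mathbb R^V$ if $v$ is
adjacent to two distinct large components of $\{x:f(x)>f(v)\}$, and we write
$J_k(f)$ for the set of junctions. This definition involves no fixed level, and
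$J_k(f)$ does not change when a constant is added to $f$. We need two
deterministic lemmas. The first says that junctions are rare.

\begin{lemma}
  \label{lem:count}
  If $f$ is injective, then $\abs{J_k(f)}\le N/k$.
\end{lemma}

\begin{proof}
  Starting from the empty set, add the vertices one at a time in decreasing
  order of $f$. Follow the quantity $\sum_C(\abs C-k)_+$, where $C$ runs over the
  components of the current set. Each new vertex forms one component together
  with the components adjacent to it. For $a,b\ge0$ we have
  \begin{equation*}
    (a+b-k)_+\ge(a-k)_++(b-k)_++k\one_{\{a\ge k,\,b\ge k\}}.
  \end{equation*}
  Hence the quantity never decreases, and it grows by at least $k$ whenever a
  junction is added. It starts at $0$ and ends at a value not exceeding $N$.
\end{proof}

The second lemma produces a junction from two large components that are close to
each other.

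\begin{lemma}
  \label{lem:lift}
  Let $f$ be injective, $u\notin f(V)$ and $K>0$. Suppose that a connected set
  $U\subset V$ meets two distinct large components of $E^{\ge u}(f)$, and that
  $f\ge u-K$ on $U$. Then there are $v\in U$ and $s\in(0,K]$ such that
  \begin{equation}
    u=f(v)+s\qquad\text{and}\qquad v\in J_k(f+s\one_U).
  \end{equation}
\end{lemma}

\begin{proof}
  Add the vertices of $U\setminus E^{\ge u}(f)$ to $E^{\ge u}(f)$ one at a time,
  in decreasing order of $f$. Since $U$ is connected, the two given components
  are eventually joined. Let $v$ be the vertex whose addition first joins them.
  Then $v$ is adjacent to two distinct large components of the set present just
  before, namely
  \begin{equation*}
    S=\{x\in V:f(x)>u\}\cup\{x\in U:f(x)>f(v)\}.
  \end{equation*}
  Put $s=u-f(v)\in(0,K]$. The function $f+s\one_U$ takes the value $u$ at $v$,
  and it exceeds $u$ exactly on $S$. Thus $v$ is one of its junctions.
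\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:twoarm}]
  Let $b=d^{R+1}$, $K>\abs{h'}$ and $p_v=P(v\in J_k(\Psi))$. Fix $x\in V$ and
  write $U=B(x,R)$. We apply Lemma~\ref{lem:lift} to $\Psi$ at every level $u$
  outside the finite set $\Psi(V)$. Substituting $u=\Psi(v)+s$ for each $v\in U$
  gives, almost surely,
  \begin{equation}
    \label{eqn:substitution}
    \int_h^{h'}\one\Big\{x\in\mathcal T^u_{k,R},\ \min_U\Psi\ge u-K\Big\}\,\D u
    \le\sum_{v\in U}\int_0^K\one\big\{v\in J_k(\Psi+s\one_U)\big\}\,\D s.
  \end{equation}
  For $s\in[0,K]$, Lemma~\ref{lem:shift} yields
  $P(v\in J_k(\Psi+s\one_U))\le e^{bK^2}\sqrt{p_v}$. For $u\le h'$, Chebyshev's
  inequality yields $P(\min_U\Psi<u-K)\le b/(\beta(K-h')^2)$. Taking expectations
  in \eqref{eqn:substitution}, we therefore get
  \begin{equation}
    \label{eqn:oneball}
    \int_h^{h'}P(x\in\mathcal T^u_{k,R})\,\D u
    \le\frac{b(h'-h)}{\beta(K-h')^2}+Ke^{bK^2}\sum_{v\in B(x,R)}\sqrt{p_v}.
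  \end{equation}
  By Lemma~\ref{lem:count}, $\sum_{v\in V}p_v\le N/k$, and so
  $\sum_{v\in V}\sqrt{p_v}\le N/\sqrt k$ by the Cauchy--Schwarz inequality. Each
  $v$ belongs to at most $b$ of the balls $B(x,R)$. Averaging
  \eqref{eqn:oneball} over $x$ thus gives
  \begin{equation}
    \frac1N\int_h^{h'}E\big[\abs{\mathcal T^u_{k,R}}\big]\,\D u
    \le\frac{b(h'-h)}{\beta(K-h')^2}+\frac{bKe^{bK^2}}{\sqrt k}.
  \end{equation}
  The right-hand side does not depend on $n$. Let first $k\to\infty$ and then
  $K\to\infty$.
\end{proof}

\section{Comparison with the tree}
\label{sec:tree}

We now count the vertices in large components. Let
$\eta_k(h)\coloneqq P(\abs{\mathcal C_\rot^h}\ge k)$, so that
$\eta_k(h)\downarrow\eta(h)$ as $k\to\infty$. Since $k$ stays fixed,
convergence of covariances is all that is needed.

\begin{lemma}
  \label{lem:lln}
  For all $h\in\mathbb R$ and $k\ge1$, $\abs{\mathcal L_k^h}/N_n$ converges to
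  $\eta_k(h)$ in probability as $n\to\infty$.
\end{lemma}

\begin{proof}
  Call $x$ \emph{$r$-treelike} if $B(x,r)$ contains no cycle. We first check that
  \begin{equation}
    \label{eqn:treelike}
    \text{for every fixed $r$, all but $o(N_n)$ vertices of $\Gn$ are
      $r$-treelike.}
  \end{equation}
  Let $\ell=\lfloor\alpha\log_{d-1}N\rfloor$, with $n$ so large that $\ell>r$.
  Mark one vertex on each cycle of length at most $2r+1$. The balls of radius
  $\ell-r$ around the marks of different cycles are disjoint, since a common
  vertex $z$ would have both cycles in $B(z,\ell)$. By connectedness each of
  these balls has at least $\min\{\ell-r,N\}$ vertices, so there are $o(N)$
  marks. If $x$ is not $r$-treelike, then $B(x,r)$ contains a cycle of length at
  most $2r+1$ (add one edge to a breadth-first spanning tree), so $x$ is within
  distance $r$ of a mark. This proves \eqref{eqn:treelike}.

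  Call a pair $(x,x')$ \emph{good} if both vertices are $r_n$-treelike and
  $\dist(x,x')>r_n$. By \eqref{eqn:treelike}, we can let $r_n\to\infty$ so slowly
  that all but $o(N^2)$ pairs are good. Take any sequence of good pairs
  $(x_n,x_n')$, and identify each of $B(x_n,r_n)$ and $B(x_n',r_n)$ with the ball
  of radius $r_n$ around the root of $\Td$. Fix $j$, and let
  $y,z\in B(x_n,k)\cup B(x_n',k)$. Once $r_n\ge2k+j$, the probability $Q^j(y,z)$
  equals $Q^j_{\Td}(y,z)$ if $y,z$ are in the same ball, and $0$ otherwise. By
  \eqref{eqn:green}, \eqref{eqn:gap} and dominated convergence, $G(y,z)$ tends to
  $g(y,z)$ in the first case and to $0$ in the second. Hence the restrictions of
  $\Psi$ to $B(x_n,k)$ and $B(x_n',k)$ converge jointly in law to two independent
  copies of the corresponding restriction of $\varphi$.

  The event $\{x\in\mathcal L_k^h\}$ is determined by
  $E^{\ge h}(\Psi)\cap B(x,k)$, and a.s.\ $\varphi$ does not take the value $h$.
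  It follows that
  \begin{equation*}
    P(x_n\in\mathcal L_k^h)\to\eta_k(h),
    \qquad P(x_n,x_n'\in\mathcal L_k^h)\to\eta_k(h)^2.
  \end{equation*}
  As the sequence was arbitrary, these limits are uniform over good pairs. The
  first two moments of $\abs{\mathcal L_k^h}/N$ therefore tend to $\eta_k(h)$ and
  $\eta_k(h)^2$, and Chebyshev's inequality completes the proof.
\end{proof}

The next lemma is the only place where $h<h_\star$ is used.

\begin{lemma}
  \label{lem:continuity}
  If $h<h_\star$, then $\lim_{u\downarrow h}\eta(u)=\eta(h)$.
\end{lemma}

\begin{proof}
  The Green function of the tree is
  $g(x,y)=\frac{d-1}{d-2}(d-1)^{-\dist(x,y)}$. Comparing covariances gives the
  well-known recursion (see also \cite[Section~2.1]{AC20a})
  \begin{equation}
    \label{eqn:recursion}
    \varphi(x)=\frac{\varphi(\anc(x))}{d-1}+Y_x,\qquad x\ne\rot,
  \end{equation}
  where $\anc(x)$ is the parent of $x$, and the $Y_x$ are i.i.d.\
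  $\mathcal N(0,\frac d{d-1})$ and independent of $\varphi(\rot)$. A \emph{ray}
  is an infinite path moving away from the root. Note that $\mathcal C_\rot^u$ is
  infinite if and only if $\varphi\ge u$ on some ray starting at $\rot$.

  Fix $h'\in(h,h_\star)$. For $y\ne\rot$, let $q(a)$ be the probability, given
  $\varphi(y)=a$, that $\varphi\ge h'$ on some ray starting at $y$. By
  \eqref{eqn:recursion}, $q$ is non-decreasing and does not depend on $y$. It
  does not vanish identically, because $\eta(h')>0$. Hence
  $c\coloneqq E[q(\frac h{d-1}+Y_y)]>0$.

  Let $F$ be the event that, on some ray starting at $\rot$, we have
  $\varphi\ge h$ at all vertices and $\varphi\ge h'$ at all but finitely many.
  Let $\mathcal F_m=\sigma(\varphi(x):\dist(\rot,x)\le m)$. On the
  $\mathcal F_m$-measurable event that $\mathcal C_\rot^h$ contains a vertex at
  distance $m$ from $\rot$, applying \eqref{eqn:recursion} to a child of this
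  vertex shows that $P(F\mid\mathcal F_m)\ge c$. On
  $\{\abs{\mathcal C_\rot^h}=\infty\}$ this holds for every $m$. Since
  $P(F\mid\mathcal F_m)\to\one_F$ a.s.\ by Lévy's zero-one law, we obtain
  $P(F)\ge\eta(h)$.

  Almost surely $\varphi$ does not take the value $h$, and then the infimum of
  $\varphi$ over a ray as in $F$ is strictly larger than $h$. Thus
  \begin{equation*}
    \eta(h)\le P(F)\le
    P\big(\abs{\mathcal C_\rot^u}=\infty\text{ for some }u>h\big)
    =\lim_{u\downarrow h}\eta(u)\le\eta(h).\qedhere
  \end{equation*}
\end{proof}

\section{Expansion / Proof of Theorem~\ref{thm:main}}
\label{sec:expansion}

The last ingredient is deterministic. It says that if no single component
accounts for most of $\mathcal L_k^u$, then distinct large components come close
to each other in many places.

\begin{lemma}
  \label{lem:expansion}
  Let $\varepsilon>0$, and let $R\ge1$ be an integer with
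  $e^{-\beta R}\le\varepsilon^2/4$. Then for all $n$, $k$ and $u$,
  \begin{equation}
    \abs{\mathcal L_k^u}\ge\abs{\Cmax^u}+2\varepsilon N
    \qquad\text{implies}\qquad
    \abs{\mathcal T_{k,R}^u}\ge N/2.
  \end{equation}
\end{lemma}

\begin{proof}
  Collect large components one by one until their union $A$ has at least
  $\varepsilon N$ vertices. Then $\abs A\le\varepsilon N+\abs{\Cmax^u}$, so the
  union $A'$ of the remaining large components also has at least $\varepsilon N$
  vertices. Put $a=\abs A/N\ge\varepsilon$. Since $Q^R\one_A$ vanishes at distance
  more than $R$ from $A$, \eqref{eqn:gap} gives
  \begin{equation*}
    a^2\,\abs{\{x:\dist(x,A)>R\}}\le\norm{Q^R(\one_A-a)}^2
    \le e^{-\beta R}N\le\varepsilon^2N/4.
  \end{equation*}
  So at most $N/4$ vertices are at distance more than $R$ from $A$, and likewise
  for $A'$. Every other vertex belongs to $\mathcal T_{k,R}^u$.
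\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Let $\varepsilon=\delta/4$ and take $R$ as in Lemma~\ref{lem:expansion}. By
  Lemma~\ref{lem:continuity}, there is $h'>h$ with
  $\eta(h')>\eta(h)-\varepsilon$. Consider the events
  \begin{equation*}
    \mathcal A_n=\big\{\abs{\Cmax^h}\le(\eta(h)-3\varepsilon)N\big\},
    \qquad
    \mathcal B_{n,k}=\big\{\abs{\mathcal L_k^{h'}}\ge(\eta(h)-\varepsilon)N\big\}.
  \end{equation*}
  Since $\eta_k(h')\ge\eta(h')$, Lemma~\ref{lem:lln} shows that
  $\lim_{n\to\infty}P(\mathcal B_{n,k})=1$ for every $k$. Both
  $\abs{\mathcal L_k^u}$ and $\abs{\Cmax^u}$ are non-increasing in $u$. Hence, on
  $\mathcal A_n\cap\mathcal B_{n,k}$, every $u\in[h,h']$ satisfies
  \begin{equation*}
    \abs{\mathcal L_k^u}\ge\abs{\mathcal L_k^{h'}}
    \ge\abs{\Cmax^h}+2\varepsilon N\ge\abs{\Cmax^u}+2\varepsilon N,
  \end{equation*}
  and therefore $\abs{\mathcal T_{k,R}^u}\ge N/2$ by Lemma~\ref{lem:expansion}.
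  By Markov's inequality, for every $k$,
  \begin{equation*}
    \limsup_{n\to\infty}P(\mathcal A_n)
    =\limsup_{n\to\infty}P(\mathcal A_n\cap\mathcal B_{n,k})
    \le\frac2{h'-h}\,\sup_n\frac1{N_n}\int_h^{h'}
    E\big[\abs{\mathcal T_{k,R}^u}\big]\,\D u.
  \end{equation*}
  Letting $k\to\infty$, we conclude from Proposition~\ref{pro:twoarm} that
  $P(\mathcal A_n)\to0$.

  For the upper bounds, fix $k$ with $\eta_k(h)<\eta(h)+\varepsilon$. A component
  of $E^{\ge h}(\Psi)$ either lies in $\mathcal L_k^h$ or has fewer than $k$
  vertices. So by Lemma~\ref{lem:lln}, with probability tending to one,
  \begin{equation*}
    \abs{\Cmax^h}+\abs{\Csec^h}\le\abs{\mathcal L_k^h}+2k
    <(\eta(h)+\varepsilon)N.
  \end{equation*}
  If this holds and $\mathcal A_n$ does not occur, then
  $\abs{\Cmax^h}/N\in(\eta(h)-3\varepsilon,\eta(h)+\varepsilon)$ and
  $\abs{\Csec^h}<4\varepsilon N=\delta N$. This proves \eqref{eqn:main}.
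\end{proof}

\begin{remark}
  \label{rem:assumptions}
  Assumption~\ref{ass}(b) was used only to obtain \eqref{eqn:treelike}.
  Theorem~\ref{thm:main} therefore holds whenever Assumption~\ref{ass}(a,c) and
  \eqref{eqn:treelike} hold, that is, for every sequence of $d$-regular expanders
  converging to $\Td$ in the Benjamini--Schramm sense. In comparison, the
  extension indicated in the closing remark of \cite{Cer23} requires most
  vertices to be $(C\log\log N_n)$-treelike. As in \cite{Cer23}, the bound
  obtained for the second largest component is only $o(N_n)$.
\end{remark}

\end{document}
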